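\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\Sp}{{\mathbf S}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eqr}[1]{(\ref{#1})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{A sharp dimension-free Frankel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the intersection of two shrinking hypersurfaces is close to most
points of Gaussian space: The mean square distance to it is at most that to a
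subspace of codimension two, with equality only for a pair of hyperplanes.
In particular, two shrinkers meet within a universal distance of every set of
Gaussian measure one half. We prove the corresponding sharp inequality in the
sphere, and dimension-free versions for shrinkers with boundary and for
manifolds of positive Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $\Sigma^n\subset\RR^N$ is a shrinker if $\sqrt{-t}\,\Sigma$ is a
mean curvature flow. Shrinkers model the singularities of the flow, and they are
the minimal submanifolds for the Gaussian probability measure
\begin{align}
 d\gamma=(4\pi)^{-\frac N2}\,\e^{-\frac{|x|^2}{4}}\,dx\,.
\end{align}
Colding and Minicozzi, \cite{CM1}, proved that two embedded shrinking
hypersurfaces must meet in a ball whose radius depends only on the dimension.

\vskip1mm
Our main result is that they meet near most points of space, with an optimal
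bound that is the same in every dimension:

\begin{Thm}\label{t:main}
If $\Sigma_1^n,\Sigma_2^n\subset\RR^{n+1}$ are connected properly immersed
shrinkers without boundary, then
\begin{align}\label{e:main}
 \int_{\RR^{n+1}}\dist^2(x,\Sigma_1\cap\Sigma_2)\,d\gamma\leq 4\,.
\end{align}
Equality holds if and only if $\Sigma_1$ and $\Sigma_2$ are distinct hyperplanes.
\end{Thm}

Nothing is assumed about entropy, curvature or transversality.

\vskip1mm
Frankel, \cite{F}, showed that closed minimal hypersurfaces in a manifold of
positive Ricci curvature intersect; for shrinkers, see \cite{WW,IPR,CCMS,CM1}.
Two refinements locate a point of intersection: in a ball for shrinkers,
\cite{CM1}, and in each closed hemisphere for minimal hypersurfaces of the
sphere, \cite{NZ}, cf. \cite{As}. By Theorem \ref{t:main}, up to a bounded
error one can prescribe any set of definite measure, whatever its shape:

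\begin{Cor}\label{c:sets}
For $\Sigma_1,\Sigma_2$ as above and any Borel set $E$ with $\gamma(E)>0$,
\begin{align}
 \dist(E,\Sigma_1\cap\Sigma_2)\leq 2\,\gamma(E)^{-\frac12}\,.
\end{align}
Moreover, for $r>0$, the points at distance more than $2+r$ from
$\Sigma_1\cap\Sigma_2$ have Gaussian measure at most $\e^{-r^2/4}$.
\end{Cor}

The sharp inequality has a counterpart in the round sphere:

\begin{Thm}\label{t:sphere}
Let $\Sigma_1^n,\Sigma_2^n\subset\Sp^{n+1}$ be closed connected immersed minimal
hypersurfaces and let $d$ be the distance to $\Sigma_1\cap\Sigma_2$. Then
$d\leq\frac\pi2$ and
\begin{align}\label{e:sphere}
 \frac{1}{\Vol(\Sp^{n+1})}\int_{\Sp^{n+1}}\sin^2 d\leq\frac{2}{n+2}\,.
\end{align}
Equality holds in \eqr{e:sphere} if and only if $\Sigma_1$ and $\Sigma_2$ are
distinct equators.
\end{Thm}

The bound $d\leq\frac\pi2$ is the hemisphere theorem just mentioned. The new
part is \eqr{e:sphere}, which shows that $d$ is typically at most of order
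$n^{-1/2}$. This persists in Frankel's original setting:

\begin{Thm}\label{t:ricci}
If $M^{n+1}$ is closed and connected, $\Ric\geq K>0$, and $\Sigma_1,\Sigma_2$
are closed embedded minimal hypersurfaces, then
\begin{align}
 \frac{1}{\Vol(M)}\int_M\dist(x,\Sigma_1\cap\Sigma_2)\leq\frac{1+\sqrt2}{\sqrt K}\,.
\end{align}
\end{Thm}

The theorems of Frankel and Myers together give only $\pi\sqrt{n/K}$. Two
equators show that Theorem \ref{t:ricci} is optimal up to a universal factor.

\vskip1mm
The theorem of \cite{CM1} allows boundary, and there is a dimension-free result
in that generality too. For a closed set $A\subset\RR^N$, put
$d_A=\dist(\cdot,A)$ and let
\begin{align}
 m(A)=\min\,\{r\geq0\,:\,\gamma(d_A\leq r)\geq\tfrac12\}
\end{align}
be the median distance to $A$, with $m(\emptyset)=\infty$. Throughout, $C$
denotes a universal constant; in particular, it is independent of dimension.

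\begin{Thm}\label{t:local}
If $\Sigma_1^n,\Sigma_2^n\subset\RR^{n+1}$ are properly immersed shrinkers,
possibly with boundary, then
\begin{align}\label{e:local}
 m\big((\Sigma_1\cap\Sigma_2)\cup\partial\Sigma_1\cup\partial\Sigma_2\big)
 \leq C\,\big(1+m(\Sigma_1)+m(\Sigma_2)\big)\,.
\end{align}
\end{Thm}

Thus, if $\gamma(E)>\frac12$ and the distance from $E$ to both boundaries
exceeds the right side of \eqr{e:local}, then the shrinkers meet within that
bound of $E$. When $E$ is a ball, this gives the theorem of \cite{CM1} for
immersed shrinkers, with a radius that is optimal up to an additive constant
since the shrinking sphere has radius $\sqrt{2n}$:

\begin{Cor}\label{c:ball}
If $\Sigma_1^n,\Sigma_2^n\subset\overline{B_R}\subset\RR^{n+1}$ are compact
immersed shrinkers that meet $B_R$, $\partial\Sigma_i\subset\partial B_R$, and
$R\geq\sqrt{2n}+C$, then they intersect in $B_{\sqrt{2n}+C}$.
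\end{Cor}

The strong Bernstein theorem of \cite{CM1} extends in the same way. A stable
shrinker can be close to most points only if its boundary is:

\begin{Thm}\label{t:stable}
If $\Sigma^n\subset\RR^{n+k}$, $k\geq1$, is a properly embedded Gaussian stable
shrinker, possibly with boundary, then
$m(\partial\Sigma)\leq C\,(\sqrt k+m(\Sigma))$.
\end{Thm}

Theorems \ref{t:main} and \ref{t:sphere} are in the spirit of Gromov's waist
inequality, \cite{G}, and Klartag's inequality for complex analytic sets,
\cite{K}. Concentration of measure around a single minimal submanifold follows
from the comparison theorem of Heintze and Karcher, \cite{HK}; see
\cite{AK,GP}. That argument is not available here, because the intersection of
two minimal hypersurfaces is usually neither minimal nor smooth.

The proof of Theorem \ref{t:main} descends one codimension at a time, with no
loss at either step. From $\RR^{n+1}$ to $\Sigma_1$, we interpolate with the
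Ornstein--Uhlenbeck semigroup, as in the theory of Stein kernels, \cite{LNP}.
From $\Sigma_1$ to $\Sigma_1\cap\Sigma_2$, we need a positive supersolution of
the equation satisfied by linear functions. The distance to $\Sigma_2$ is the
obvious candidate, but its equation has a quartic gradient error; see
\cite{CM2}, where small powers and the logarithm of the distance are shown to be
supersolutions for minimal hypersurfaces and flows, respectively. We use instead
the reciprocal density of the conformal metric of Thurston and
Kulkarni--Pinkall, \cite{KP}. It is handled with a many-point version of the
maximum principle of Andrews and Brendle, \cite{An,B}. Theorem \ref{t:ricci}
uses the Reilly formula, with the cancellation between the two sides of a
hypersurface found by Choi and Wang, \cite{CW}. The results with boundary come
from a separate barrier argument.

We do not obtain the best constants in Theorems \ref{t:ricci}, \ref{t:local} and
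\ref{t:stable}. Also, the sharp Poincar\'e inequality used below is for functions
that vanish on a second hypersurface. It does not settle Yau's first eigenvalue
conjecture, which asks for the same constant for functions of mean zero.

\section{Gaussian area and Gaussian measure}

In this section, we compare averages over a shrinker
$\Sigma^n\subset\RR^N$, $N=n+k$, with averages over $\RR^N$. Let $D$ be the
Euclidean derivative and set
\begin{align}
 \cL_0=\Delta_{\RR^N}-\tfrac12\,x\cdot D\,,\qquad
 \cL=\Delta_\Sigma-\tfrac12\,x^T\cdot\nabla\,.
\end{align}
The operator $\cL$ is symmetric for the weight $\e^{-|x|^2/4}$. The shrinker
equation $\Delta_\Sigma x=-\frac12x^\perp$ gives, for functions $g$ on $\RR^N$,
\begin{align}\label{e:split}
 \cL_0\,g=\cL\,g+\tr_\perp D^2g\quad\text{on }\Sigma\,,
\end{align}
where $\tr_\perp$ is the trace over the normal space. In particular,
\begin{align}\label{e:coords}
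 \cL\,x=-\tfrac12\,x\,,\qquad \cL\,|x|^2=2n-|x|^2\,.
\end{align}
A properly immersed shrinker without boundary has polynomial volume growth,
\cite{DX}. In this case, $\mu_\Sigma$ denotes the probability measure on
$\Sigma$ with density proportional to $\e^{-|x|^2/4}$. By \eqr{e:coords},
$\int|x|^2\,d\mu_\Sigma=2n$.

We will use Gaussian concentration, \cite{L}: If $g$ is $1$-Lipschitz on $\RR^N$
and $a$ is either its mean or a median, then
\begin{align}\label{e:conc}
 \gamma(g\geq a+r)\leq\e^{-\frac{r^2}{4}}\quad\text{for }r>0\,.
\end{align}
The semigroup generated by $\cL_0$ is
\begin{align}\label{e:mehler}
 P_tg(x)=\int g\big(\e^{-t/2}x+\sqrt{1-\e^{-t}}\,y\big)\,d\gamma(y)\,.
\end{align}

\subsection{Convex functions}

The first lemma is the sharp comparison.

\begin{Lem}\label{l:convex}
Let $\Sigma\subset\RR^N$ be either a properly immersed shrinker without boundary
or the cone over a closed minimal hypersurface of $\Sp^{N-1}$, $N\geq3$. If $G$
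is convex and has at most quadratic growth, then
\begin{align}
 \int_\Sigma G\,d\mu_\Sigma\leq\int_{\RR^N}G\,d\gamma\,.
\end{align}
If equality holds and $\nu$ is normal to $\Sigma$ at some point, then $G$ is
affine on every line parallel to $\nu$.
\end{Lem}

\begin{proof}
A minimal cone is a shrinker away from its vertex, and the vertex contributes
nothing when we integrate by parts. For $t>0$, the function $P_tG$ is smooth and
convex, and its derivatives grow at most polynomially. Hence
$\int\cL\,P_tG\,d\mu_\Sigma=0$. Since $P_tG\to\int G\,d\gamma$ as $t\to\infty$,
\eqr{e:split} gives
\begin{align}
 \int G\,d\gamma-\int G\,d\mu_\Sigma
 =\int_0^\infty\!\!\int_\Sigma\tr_\perp D^2P_tG\,d\mu_\Sigma\,dt\geq0\,.
\end{align}
If equality holds and $\nu$ is normal at $x$, then $D^2P_1G(x)(\nu,\nu)=0$. By
\eqr{e:mehler}, this number is the integral of a strictly positive function
against the nonnegative measure $\partial_\nu^2G$. Therefore
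$\partial_\nu^2G=0$ on $\RR^N$.
\end{proof}

\subsection{Shrinkers in a ball}

A weighted form of the same argument shows that a piece of a shrinker is already
close to most points.

\begin{Lem}\label{l:piece}
If $\Sigma^n\subset\overline{B_R}\subset\RR^{n+k}$ is a compact immersed
shrinker that meets $B_R$, $\partial\Sigma\subset\partial B_R$, $k\geq1$ and
$R\geq\sqrt{2n}$, then $\|d_\Sigma\|_{L^2(\gamma)}\leq\sqrt{2k}+4$.
\end{Lem}

\begin{proof}
Integrals over $\Sigma$ will carry the weight $\e^{-|x|^2/4}$. Let $\phi$ be the
positive multiple of $R^2-|x|^2$ with $\int_\Sigma\phi^2=1$. It vanishes on
$\partial\Sigma$ and has $\cL\phi\geq-\phi$ by \eqr{e:coords}, so
$\int_\Sigma|\nabla\phi|^2\leq1$.

Set $F=d_\Sigma^2$. Since $F-|x|^2$ is an infimum of affine functions and
$|DF|\leq2\sqrt F$, \eqr{e:mehler} gives
\begin{align}
 D^2P_tF\leq2\,\e^{-t}\,,\qquad |DP_tF|\leq2\,\e^{-t/2}\sqrt{P_tF}\,.
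\end{align}
Let $I(t)=\int_\Sigma\phi^2P_tF$. By \eqr{e:split} and integration by parts,
\begin{align}
 I'\leq2k\,\e^{-t}-2\int_\Sigma\phi\,\nabla\phi\cdot\nabla P_tF
 \leq2k\,\e^{-t}+4\,\e^{-t/2}\sqrt I\,.
\end{align}
Thus the derivative of $(I+2k\,\e^{-t})^{1/2}$ is at most $2\,\e^{-t/2}$.
Integrate this, using that $I(0)=0$ and $I(t)\to\int F\,d\gamma$.
\end{proof}

\section{A Poincar\'e inequality away from the intersection}

We treat two cases together. In the Gaussian case, $M=\RR^{n+1}$, the
$\Sigma_i$ are properly immersed shrinking hypersurfaces without boundary, and
$c=\frac12$. In the spherical case, $M=\Sp^{n+1}$, the $\Sigma_i$ are closed
immersed minimal hypersurfaces, $\cL$ is the Laplacian, $\mu_{\Sigma_i}$ is
normalized volume, and $c=n$. We write $\Sigma_1\setminus\Sigma_2$ for the set of
points of $\Sigma_1$ whose image is not in the image of $\Sigma_2$.

\begin{Pro}\label{p:poincare}
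Every Lipschitz function $\phi$ with compact support in
$\Sigma_1\setminus\Sigma_2$ satisfies
\begin{align}\label{e:poincare}
 c\int\phi^2\,d\mu_{\Sigma_1}\leq\int|\nabla\phi|^2\,d\mu_{\Sigma_1}\,.
\end{align}
\end{Pro}

\subsection{The light cone}

We lift $M$ to the light cone of a Lorentzian vector space $V$ of dimension
$n+3$. In the Gaussian case, let $V=\RR^{n+1}\times\RR\times\RR$ with
$\langle(x,s,t),(x',s',t')\rangle=x\cdot x'-st'-ts'$, and set
\begin{align}
 \hat x=(x,1,\tfrac12|x|^2)\,,\qquad e=(0,0,1)\,,\qquad
 J(x,s,t)=(0,\tfrac s2,-\tfrac t2)\,.
\end{align}
In the spherical case, let $V=\RR^{n+2}\times\RR$ with
$\langle(x,t),(x',t')\rangle=x\cdot x'-tt'$, and set $\hat x=(x,1)$, $e=(0,1)$
and $J=0$. In both cases, $J$ is skew-symmetric and
\begin{align}
 \langle\hat x,\hat y\rangle=-\tfrac12|x-y|^2\,,\qquad
 \langle\hat x,e\rangle=-1\,.
\end{align}
By \eqr{e:coords}, or by $\Delta x=-nx$ in the sphere, on each $\Sigma_i$ we have
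\begin{align}\label{e:Lhat}
 \cL\,\hat x=(J-c)\,\hat x+n\,e\,.
\end{align}
The differential of the lift preserves inner products, and
$\hat x^\perp=d\hat x(T_xM)\oplus\RR\hat x$. We can therefore define a linear
map $\pi_x:\hat x^\perp\to T_xM$, which also preserves inner products, by
\begin{align}\label{e:pi}
 d\hat x(\pi_x\ell)-\ell\in\RR\,\hat x\,.
\end{align}

Let $\cC\subset V$ be the convex cone generated by the vectors $\hat x$ with
$x\in\Sigma_2$, together with $e$ in the Gaussian case. Fix a Euclidean norm
$\|\cdot\|$ on $V$. Since $\Sigma_2$ is proper, the normalized generators form a
compact subset of the future light cone. Hence $\cC$ is closed. It also contains
timelike vectors. For $y\in M\setminus\Sigma_2$, define
\begin{align}
 w(y)=\inf\,\{-\langle\hat y,v\rangle\,:\,v\in\cC,\ \langle v,v\rangle=-1\}\,.
\end{align}
For $y$ in a compact subset of $M\setminus\Sigma_2$, there is $\epsilon>0$ so
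that $-\langle\hat y,v\rangle\geq\epsilon\|v\|$ for all generators, and so for
all $v\in\cC$. Consequently, the infimum is attained and $w$ is positive and
continuous.

If $v\in\cC$ is timelike and $u=\hat y-v$, then $\hat y$ and $u$ have the same
component orthogonal to $v$. Computing its length in two ways gives
\begin{align}\label{e:wbound}
 w^2(y)\leq\frac{\langle\hat y,v\rangle^2}{-\langle v,v\rangle}
 =\langle u,u\rangle+\frac{\langle u,v\rangle^2}{-\langle v,v\rangle}\,.
\end{align}

\begin{proof}[Proof of Proposition \ref{p:poincare}]
Let $\psi>0$ be the first Dirichlet eigenfunction, $\cL\psi=-\lambda\psi$, of a
connected smooth domain with compact closure in $\Sigma_1\setminus\Sigma_2$.
(If the domain has no boundary, then $\psi$ is constant and $\lambda=0$.) It
suffices to prove that $\lambda\geq c$.

Scale $\psi$ so that $\psi\leq w$ with equality at a point $y$, which must be
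interior. Take a minimizer in the definition of $w(y)$, and let $v$ be the
positive multiple of it for which $u=\hat y-v$ is orthogonal to $v$. Equality
holds in \eqr{e:wbound}, so
\begin{align}
 \langle u,u\rangle=\psi^2(y)>0\,.
\end{align}
Write $v=p_0\,e+\sum_{j\geq1}p_j\,\hat x_j$, a finite sum with
$x_j\in\Sigma_2$, $p_j>0$ and $p_0\geq0$. In the spherical case, $p_0=0$.
Set $p=\sum_{j\geq1}p_j$. Since $e$ is null in the Gaussian case,
\begin{align}\label{e:ue}
 \langle u,e\rangle=p-1\,.
\end{align}

\vskip1mm\noindent
\emph{Step 1: The points $x_j$ are maxima of $q(x)=\langle u,\hat x\rangle$ on
$\Sigma_2$.} Let $g$ be a generator of $\cC$. Using $v+tg$, $t\geq0$, in
\eqr{e:wbound} gives $0\leq-2t\langle u,g\rangle+O(t^2)$. Thus
$\langle u,g\rangle\leq0$. As $\langle u,v\rangle=0$, it follows that
\begin{align}\label{e:contact}
 q\leq0\text{ on }\Sigma_2\,,\qquad q(x_j)=0\,,\qquad
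 p_0\,\langle u,e\rangle=0\,.
\end{align}
The gradient of $q$ in $M$ at $x_j$ is $\pi_{x_j}u$. It is nonzero, and it is
normal to $\Sigma_2$ by \eqr{e:contact}.

\vskip1mm\noindent
\emph{Step 2: Common tangent directions.} Let $W$ be the span of the $\hat x_j$,
together with $e$ if $p_0>0$. Then $W$ is orthogonal to $u$ and contains the
timelike vector $v$. Hence there is an orthogonal decomposition
\begin{align}
 V=W\oplus\RR u\oplus L\,,
\end{align}
where $L$ is spacelike (possibly zero). The map $\pi_{x_j}$ sends $L$
isometrically into the orthogonal complement of $\pi_{x_j}u$. Because $\Sigma_2$
is a hypersurface, this complement is $T_{x_j}\Sigma_2$.

For $\xi\in T_y\Sigma_1$, write $d\hat y(\xi)=\omega+\alpha\,u+\ell$ with
$\omega\in W$ and $\ell=\ell(\xi)\in L$. Since $\hat y=u+v$, we have
$L\subset\hat y^\perp$, and so
$|\ell|^2=\langle d\hat y(\xi),\ell\rangle=\xi\cdot\pi_y\ell$. Therefore
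\begin{align}\label{e:contract}
 |\ell(\xi)|\leq|\xi|\,.
\end{align}

\vskip1mm\noindent
\emph{Step 3: Moving all of the points.} Fix $\xi$. Let $y(s)$ be the geodesic
of $\Sigma_1$ with initial velocity $\xi$, and let $x_j(s)$ be the geodesic of
$\Sigma_2$ with initial velocity $\pi_{x_j}\ell$. Set
\begin{align}
 v(s)=(p_0+sb_0)\,e+\sum_{j\geq1}(p_j+sb_j)\,\hat x_j(s)\,,\qquad
 u(s)=\hat y(s)-v(s)\,,
\end{align}
with $b_0=0$ if $p_0=0$. For small $|s|$, the vector $v(s)$ is timelike and lies
in $\cC$. By \eqr{e:pi}, $v'(0)-p\,\ell\in W$, and we choose the constants $b_j$
so that $v'(0)=\omega+p\,\ell$. Then
\begin{align}\label{e:uprime}
 u'(0)=\alpha\,u+(1-p)\,\ell\,.
\end{align}
Since $u'(0)\perp v$ and $v'(0)\perp u$, we get
$\langle u(s),v(s)\rangle=O(s^2)$. Now \eqr{e:wbound} gives
\begin{align}\label{e:touch}
 \psi(y(s))\leq\langle u(s),u(s)\rangle^{\frac12}+O(s^4)\,,
\end{align}
with equality at $s=0$. Moreover, by \eqr{e:contact},
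\begin{align}
 \langle u,u(s)\rangle=q(y(s))-\sum_{j\geq1}(p_j+sb_j)\,q(x_j(s))\,,
\end{align}
and each $q(x_j(s))$ is $O(s^2)$. Comparing first derivatives in \eqr{e:touch}
shows that $\psi\,\nabla\psi=\nabla q$ on $\Sigma_1$ at $y$. Comparing second
derivatives and using \eqr{e:uprime} gives
\begin{align}\label{e:second}
 \psi\,\Hess^{\Sigma_1}_\psi(\xi,\xi)&\leq\Hess^{\Sigma_1}_q(\xi,\xi)
 +(1-p)^2\,|\ell|^2\notag\\
 &\qquad-\sum_{j\geq1}p_j\,\Hess^{\Sigma_2}_q(\pi_{x_j}\ell,\pi_{x_j}\ell)\,.
\end{align}

\vskip1mm\noindent
\emph{Step 4: Taking the trace.} Sum \eqr{e:second} over an orthonormal basis
of $T_y\Sigma_1$. At $x_j$, the form $-\Hess^{\Sigma_2}_q$ is nonnegative, and
its trace is $-\cL q(x_j)$ since the tangential gradient vanishes. Pulling it
back by the map $\xi\mapsto\pi_{x_j}\ell(\xi)$ cannot increase the trace, by
\eqr{e:contract}. The drift terms at $y$ agree because
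$\psi\nabla\psi=\nabla q$. Using \eqr{e:Lhat}, we get at $y$ that
\begin{align}
 \psi\,\cL\psi&\leq\cL q(y)-\sum_{j\geq1}p_j\,\cL q(x_j)+n\,(1-p)^2\notag\\
 &=\langle u,(J-c)(u+p_0e)\rangle+n\,(1-p)\,\langle u,e\rangle+n\,(1-p)^2\,.
\end{align}
The last two terms cancel by \eqr{e:ue}. The vector $Je$ is a multiple of $e$,
so the term with $p_0$ vanishes by \eqr{e:contact}. Finally, $J$ is
skew-symmetric. What remains is $\psi\,\cL\psi\leq-c\,\psi^2$, and thus
$\lambda\geq c$.
\end{proof}

\subsection{Proofs of the sharp Frankel theorems}

Set $Z=\Sigma_1\cap\Sigma_2$, and let $\cN$ be the linear span of the unit
normals at all points of $\Sigma_1$ and $\Sigma_2$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By polynomial volume growth, we can cut off at infinity in \eqr{e:poincare}.
If $Z$ were empty, this would allow $\phi=1$, which is absurd. Hence $d_Z$ is
finite. Taking $\phi=(d_Z-\epsilon)_+$ and letting $\epsilon\to0$ gives
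\begin{align}\label{e:onSigma}
 \int d_Z^2\,d\mu_{\Sigma_1}\leq2\int|\nabla d_Z|^2\,d\mu_{\Sigma_1}\leq2\,.
\end{align}
The function $G(x)=|x|^2-d_Z^2(x)=\sup_{z\in Z}\,(2\,x\cdot z-|z|^2)$ is convex,
so Lemma \ref{l:convex} gives
\begin{align}
 2n-\int d_Z^2\,d\mu_{\Sigma_1}\leq2\,(n+1)-\int d_Z^2\,d\gamma\,.
\end{align}
Together with \eqr{e:onSigma}, this proves \eqr{e:main}. Two distinct
hyperplanes through the origin give equality.

Conversely, suppose that equality holds. Then it holds in Lemma \ref{l:convex}
for $\Sigma_1$ and, by symmetry, for $\Sigma_2$. If $\nu$ is a normal to either
one, then $s\mapsto G(s\nu)$ is affine and lies above $2s\,\nu\cdot z-|z|^2$ for
each $z\in Z$. The slopes must agree, so $\nu\cdot z$ is constant on $Z$. Thus
the orthogonal projection of $Z$ to $\cN$ is a single point $z_0$, and
\begin{align}
 4=\int d_Z^2\,d\gamma\geq2\dim\cN+|z_0|^2\,.
\end{align}
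If $\dim\cN=1$, then both shrinkers are the same hyperplane and the integral is
$2$. Hence $\dim\cN=2$ and $z_0=0$. Each $\Sigma_i$ is then the product of
$\cN^\perp$ with a connected shrinking curve in $\cN$ that passes through the
origin. By uniqueness for ODEs, such a curve is a line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sets}]
The first claim follows from $\gamma(E)\dist^2(E,Z)\leq\int d_Z^2\,d\gamma$. The
second follows from \eqr{e:conc}, as the mean of $d_Z$ is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Suppose that $Z$ misses the closed hemisphere centered at $a$. For small
$\epsilon>0$, the function $\phi=(x\cdot a+\epsilon)_+$ on $\Sigma_1$ has compact
support in $\Sigma_1\setminus\Sigma_2$. It is not identically zero, since
$x\cdot a$ has mean zero. However,
$\int|\nabla\phi|^2=n\int(x\cdot a)\,\phi<n\int\phi^2$, contrary to
\eqr{e:poincare}. Thus $Z\ne\emptyset$ and $d\leq\frac\pi2$.

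Using $(\sin d-\epsilon)_+$ in \eqr{e:poincare} and letting $\epsilon\to0$
gives $n\int\sin^2d\leq\int\cos^2d$ on $\Sigma_1$. Equivalently,
$\int\cos^2d\,d\mu_{\Sigma_1}\geq\frac{n}{n+1}$.

On $\RR^{n+2}$, set $G(x)=(\max_{z\in Z}x\cdot z)^2$. The maximum is nonnegative,
so $G$ is convex. It is homogeneous of degree two and equals $\cos^2d$ on the
sphere. Apply Lemma \ref{l:convex} to the cone over $\Sigma_1$ and integrate in
the radial variable to get
\begin{align}
 2n\leq2\,(n+1)\int\cos^2d\,d\mu_{\Sigma_1}
 \leq\frac{2\,(n+2)}{\Vol(\Sp^{n+1})}\int_{\Sp^{n+1}}\cos^2d\,.
\end{align}
This is \eqr{e:sphere}. Two distinct equators give equality.

If equality holds, then the nonnegative function $G(s\nu)$ is affine in $s$, and
hence zero, for each normal $\nu$. Thus $Z\subset\cN^\perp$, and the left side of
\eqr{e:sphere} is at least $\frac{\dim\cN}{n+2}$. It follows that
$\dim\cN\leq2$, so both Gauss maps have rank at most one. By minimality, both
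hypersurfaces are totally geodesic. They are distinct, since otherwise the left
side of \eqr{e:sphere} is $\frac1{n+2}$.
\end{proof}

\section{Shrinkers with boundary}

The previous section used all of $\Sigma_2$. To allow boundary, we construct a
cutoff function adapted to an arbitrary set of large Gaussian measure.

\subsection{A barrier}

The important feature of the next function is that it is a strict subsolution,
by a definite amount, even where it is close to zero.

\begin{Lem}\label{l:barrier}
If $Z\subset\RR^N$ is closed and $m(Z)>R\geq50$, then there are a bounded open
set $\Omega\subset\{d_Z>R/8\}$ and $\psi\in C^\infty(\Omega)\cap C(\overline\Omega)$
so that $\psi\leq1$, $\psi<0$ on $\partial\Omega$,
$\gamma(\psi>\frac38)\geq\frac34$, and
\begin{align}\label{e:barrier}
 \cL_0\,\psi\geq\frac1{200}-\frac\psi6\quad\text{where }\psi>0\,.
\end{align}
\end{Lem}

\begin{proof}
By \eqr{e:conc} applied to $-d_Z$, we have $\gamma(d_Z\leq R/2)\leq\e^{-R^2/16}$.
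Truncate $4d_Z/R-1$ to $[0,1]$ (use $1$ if $Z=\emptyset$) and take the minimum
with a radial cutoff far from the origin. This gives a $\frac4R$-Lipschitz
function $\eta:\RR^N\to[0,1]$, with compact support in $\{d_Z\geq R/4\}$, so that
$\gamma(\eta\ne1)\leq2\,\e^{-R^2/16}$. Choose a smooth bounded open set
$\Omega\subset\{d_Z>R/8\}$ that contains this support.

Let $g(s)=\frac12\,s\,(s-\frac14)(s-1)$ and $U(s)=\int_1^sg$. Then $U\geq0$,
$U\leq1$ on $[0,1]$, and $U\geq\frac7{384}$ on $[0,\frac12]$. Let $v$ minimize
\begin{align}
 \int_{\RR^N}\left(\tfrac12\,|Dv|^2+U(v)\right)d\gamma
\end{align}
over $W^{1,2}_0(\Omega)$, with functions extended by zero. Truncation to $[0,1]$
does not increase this energy, so we may take $0\leq v\leq1$. By elliptic
regularity, $v$ is smooth on $\overline\Omega$ and $\cL_0v=g(v)$ in $\Omega$.
Comparing with $\eta$ gives
\begin{align}
 \gamma(v\leq\tfrac12)\leq\frac{384}{7}
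 \left(\frac8{R^2}+2\,\e^{-\frac{R^2}{16}}\right)\leq\frac14\,.
\end{align}
Set $\psi=v-\frac18$. Since $g(\frac18)=\frac7{1024}>\frac1{200}$ and
$g'\geq-\frac16$, we get \eqr{e:barrier}.
\end{proof}

We transfer $\psi$ to a shrinker $\Sigma^n\subset\RR^N$ of codimension $k\geq1$
by doubling variables. Assume that $R\geq320\sqrt k$, put $\delta=(16/R)^2$, and
define
\begin{align}
 \Psi(x,a)=\psi(x)-\delta\,|x-a|^2\quad\text{on }\overline\Omega\times\Sigma\,.
\end{align}
If $\Sigma$ is proper, then $\{\Psi\geq0\}$ is compact. On this set,
\begin{align}\label{e:support}
 x\in\Omega\,,\qquad|x-a|\leq\frac R{16}\,,\qquad d_Z(a)>\frac R{16}\,.
\end{align}

At an interior point $(x,a)$, choose an orthonormal basis $f_1,\dots,f_N$ of
$\RR^N$ whose first $n$ vectors span $T_a\Sigma$. Define curves
\begin{align}\label{e:curves}
 \sigma_i(t)=\begin{cases}(x+tf_i,\ \exp^\Sigma_a(tf_i))&\text{if }i\leq n\,,\\
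 (x+tf_i,\ a)&\text{if }i>n\,.\end{cases}
\end{align}
For a function $F$ defined near $(x,a)$, set
\begin{align}\label{e:defP}
 \cP F=\sum_{i=1}^N(F\circ\sigma_i)''(0)-\tfrac12\,dF(x,a^T)\,,
\end{align}
where $(x,a^T)$ is viewed as a tangent vector. Then $\cP F\leq0$ at a local
maximum. The operator $\cP$ equals $\cL_0$ on functions of $x$ and $\cL$ on
functions of $a$, so $\cP(x-a)=-\frac12(x-a)$. The first derivative of $x-a$
along $\sigma_i$ is zero for $i\leq n$ and $f_i$ for $i>n$. It follows that
$\cP|x-a|^2=2k-|x-a|^2$, in which only the codimension appears. Since
$2k\delta\leq\frac1{200}$, \eqr{e:barrier} gives
\begin{align}\label{e:PPsi}
 \cP\,\Psi\geq-\frac\Psi6\quad\text{where }\Psi>0\,.
\end{align}

\subsection{The Bernstein theorem}

We will use the following result of \cite{CM1}: On a Gaussian stable embedded
shrinker of any codimension, each function $\phi$ with compact support in the
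interior satisfies
\begin{align}\label{e:CM}
 \int\phi^2\,\e^{-\frac{|x|^2}4}\leq2\int|\nabla\phi|^2\,\e^{-\frac{|x|^2}4}\,.
\end{align}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Set $r=m(\Sigma)+4$ and $R=320\,(\sqrt k+r)$. Suppose that
$m(\partial\Sigma)>R$, and construct $\Psi$ with $Z=\partial\Sigma$. By
\eqr{e:conc}, $\gamma(d_\Sigma\geq r)\leq\e^{-4}$. Hence some point of
$\{\psi>\frac38\}$ is within distance $r$ of $\Sigma$, and $\Psi$ is positive
somewhere.

By \eqr{e:support}, the projection of $\{\Psi\geq0\}$ to $\Sigma$ is a compact
subset of the interior. Take a smooth neighborhood of it with compact closure in
the interior, and let $\phi>0$ be a first Dirichlet eigenfunction on each
component. By \eqr{e:CM}, $\cL\phi\leq-\frac12\phi$. Let $s>0$ be the maximum of
$\Psi/\phi$ on $\{\Psi\geq0\}$. Where it is attained, $\Psi-s\phi$ has a local
maximum equal to zero, so \eqr{e:PPsi} gives the contradiction
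\begin{align}
 0\geq\cP\,(\Psi-s\,\phi)\geq-\frac\Psi6+\frac{s\,\phi}2=\frac\Psi3>0\,.
\end{align}
\end{proof}

\subsection{Proof of the Frankel theorem with boundary}

We now put the distance between the two shrinkers in place of $\phi$. This
produces the quartic error that appears in \cite{CM2}, and we absorb it by
squaring $\Psi$.

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $Z=(\Sigma_1\cap\Sigma_2)\cup\partial\Sigma_1\cup\partial\Sigma_2$,
$r=4+\max_im(\Sigma_i)$, and $R=4096\,r$. Suppose that $m(Z)>R$, and construct
$\Psi$ on $\overline\Omega\times\Sigma_1$. If $\Psi(x,a)\geq0$, then
$a\notin\Sigma_2$ by \eqr{e:support}. By compactness of $\{\Psi\geq0\}$ and
properness of $\Sigma_2$, the maximum
\begin{align}
 s=\max\left\{\frac{\Psi^2(x,a)}{|a-b|}\,:\,\Psi(x,a)\geq0,\ b\in\Sigma_2\right\}
\end{align}
is finite and attained. Since $2\,\e^{-4}<\frac34$, some point of
$\{\psi>\frac38\}$ is within distance $r$ of both shrinkers. This gives a triple
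with $\Psi\geq\frac14$ and $|a-b|\leq2r$, so
\begin{align}\label{e:slower}
 s\geq\frac1{32\,r}=\frac{128}R\,.
\end{align}

Let $(x,a,b)$ attain the maximum and write $\rho=|a-b|$. Then
$\rho\leq\frac1s<\frac R{16}$. By \eqr{e:support}, neither $a$ nor $b$ lies in
$Z$. Thus $F=\Psi^2-s\,\rho$ has an interior local maximum at $(x,a,b)$, with
value zero.

Differentiating in $b$ shows that $\nu=(a-b)/\rho$ is normal to $\Sigma_2$ at
$b$. Let $\theta$ be the length of the projection of $\nu$ to $T_a\Sigma_1$.
Differentiating in $a$ gives
$s\,\theta\leq4\,\delta\,\Psi\,|x-a|\leq64/R$, so $\theta\leq\frac12$ by
\eqr{e:slower}. We can choose orthonormal bases $f_i$ of $T_a\Sigma_1$ and
$\tilde f_i$ of $T_b\Sigma_2$ with
\begin{align}
 f_i=\tilde f_i\ \text{ for }i<n\,,\qquad
 f_n=\sqrt{1-\theta^2}\,\tilde f_n+\theta\,\nu\,.
\end{align}
Extend the curves \eqr{e:curves} by letting $b$ move along the geodesic of
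$\Sigma_2$ with velocity $\tilde f_i$ for $i\leq n$, and keeping $b$ fixed for
$i=n+1$. Define $\cP$ by \eqr{e:defP} with the vector $(x,a^T,b^T)$.

We have $\cP(a-b)=-\frac12(a-b)$. The first derivative of $a-b$ vanishes along
every curve except $\sigma_n$. There, its component along $\nu$ is $\theta$, and
the orthogonal component has length $1-\sqrt{1-\theta^2}\leq\theta^2$. Hence
\begin{align}
 \cP\,\rho\leq-\frac\rho2+\frac{\theta^4}\rho\,.
\end{align}
Let $\Psi'$ be the first derivative of $\Psi$ along $\sigma_n$. Since $F$ is
critical, $2\,\Psi\,\Psi'=s\,\theta$. Using $\Psi^2=s\rho$ and \eqr{e:PPsi}, we get
\begin{align}
 \cP\,(\Psi^2)\geq2\,\Psi\,\cP\Psi+2\,(\Psi')^2
 \geq-\frac{\Psi^2}3+\frac{s\,\theta^2}{2\rho}\,.
\end{align}
Since $\theta\leq\frac12$, the last two inequalities give
\begin{align}
 0\geq\cP F\geq\frac{\Psi^2}6+\frac s\rho\left(\frac{\theta^2}2-\theta^4\right)>0\,.
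\end{align}
This contradiction shows that $m(Z)\leq4096\,r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ball}]
Lemma \ref{l:piece} and Chebyshev's inequality give $m(\Sigma_i)\leq8$. With $Z$
as in the last proof, it follows that $m(Z)\leq C_0$ for a universal $C_0$. The
mean of $|x|$ is at most $\sqrt{2n+2}$, so the ball of radius $\sqrt{2n+2}+2$ has
measure greater than $\frac12$ by \eqr{e:conc}. It therefore meets
$\{d_Z\leq C_0\}$. With $C=C_0+4$, we get a point of $Z$ in $B_{\sqrt{2n}+C}$.
This point is not on $\partial B_R$, so it lies in $\Sigma_1\cap\Sigma_2$.
\end{proof}

\section{Positive Ricci curvature}

Let $M$, $\Sigma_1$ and $\Sigma_2$ be as in Theorem \ref{t:ricci}. Here both
steps of the descent come from one estimate for the potential of a charge on
$\Sigma_1$.

\begin{Lem}\label{l:reilly}
Let $\Omega$ be either $M$ or the compact manifold with boundary obtained by
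cutting $M$ along $\Sigma_2$. Let $b$ be a smooth function on $\Sigma_1$ with
compact support in the interior of $\Omega$, and let $\beta$ be a constant. If
$-\Delta h=b\,\delta_{\Sigma_1}-\beta$ weakly in $\Omega$ and $h=0$ on
$\partial\Omega$, then
\begin{align}
 K\int_\Omega|\nabla h|^2\leq\beta^2\,\Vol(M)-2\int_{\Sigma_1}h\,\Delta_{\Sigma_1}b\,.
\end{align}
\end{Lem}

\begin{proof}
By the regularity of single layer potentials with smooth density, $h$ is
continuous, is smooth away from the support of $b$, and is locally smooth up to
$\Sigma_1$ from each side. The outward normal derivatives from the two sides add
up to $b$.

Off $\Sigma_1$, the Bochner formula shows that
$X=\Delta h\,\nabla h-\nabla_{\nabla h}\nabla h$ has divergence
\begin{align}
 \beta^2-|\Hess_h|^2-\Ric(\nabla h,\nabla h)\leq\beta^2-K\,|\nabla h|^2\,.
\end{align}
On a minimal hypersurface $\Sigma$ with local unit normal $\nu$,
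\begin{align}
 \langle X,\nu\rangle=h_\nu\,\Delta_\Sigma h
 -\langle\nabla^\Sigma h_\nu,\nabla^\Sigma h\rangle
 +\langle\nabla_{\nabla^\Sigma h}\,\nu,\nabla^\Sigma h\rangle\,.
\end{align}
This vanishes on $\partial\Omega$. On the two sides of $\Sigma_1$, the outward
normals are opposite, so the last terms cancel. The sum of the two fluxes is
$b\,\Delta_{\Sigma_1}h-\langle\nabla^{\Sigma_1}b,\nabla^{\Sigma_1}h\rangle$, whose
integral is $2\int h\,\Delta_{\Sigma_1}b$. The divergence theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ricci}]
Let $\psi\geq0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda$,
of a connected smooth domain with compact closure in
$\Sigma_1\setminus\Sigma_2$. Extend it by zero. Given $\epsilon>0$, choose a
smooth convex function $\chi$ on $[0,\infty)$ that vanishes near $0$ and has
$0\leq\chi'\leq1$ and $|\chi(t)-t|\leq\epsilon$. Then $b=\chi(\psi)$ is smooth
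and $\Delta_{\Sigma_1}b\geq-\lambda\psi$.

Let $h_b\geq0$ be the Dirichlet Green potential of $b\,\delta_{\Sigma_1}$ on $M$
cut along $\Sigma_2$. Lemma \ref{l:reilly} with $\beta=0$ gives
\begin{align}
 K\int_{\Sigma_1}b\,h_b=K\int_\Omega|\nabla h_b|^2
 \leq2\,\lambda\int_{\Sigma_1}\psi\,h_b\,.
\end{align}
The integrals of the Green function over $\Sigma_1$ are uniformly bounded, so
$h_b\to h_\psi$ uniformly as $\epsilon\to0$. Since $\int\psi\,h_\psi>0$, we
conclude that $\lambda\geq K/2$. In particular, $Z=\Sigma_1\cap\Sigma_2$ is not
empty. Using $(d_Z-\epsilon)_+$ as a test function, as in \eqr{e:onSigma}, gives
\begin{align}\label{e:ricci1}
 \frac1{\Vol(\Sigma_1)}\int_{\Sigma_1}d_Z\leq
 \left(\frac1{\Vol(\Sigma_1)}\int_{\Sigma_1}d_Z^2\right)^{\frac12}
 \leq\sqrt{\frac2K}\,.
\end{align}

Next, take $\Omega=M$, $b=1/\Vol(\Sigma_1)$ and $\beta=1/\Vol(M)$. The total
charge is zero, so the equation in Lemma \ref{l:reilly} has a solution $h$, and
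$K\int_M|\nabla h|^2\leq1/\Vol(M)$. Testing this equation with $d_Z$ gives
\begin{align}
 \frac1{\Vol(M)}\int_Md_Z-\frac1{\Vol(\Sigma_1)}\int_{\Sigma_1}d_Z
 =-\int_M\langle\nabla h,\nabla d_Z\rangle\leq\frac1{\sqrt K}\,.
\end{align}
Adding \eqr{e:ricci1} completes the proof.
\end{proof}

\end{document}
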